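\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Mathieu Property for Compact Connected Lie Groups\\
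via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group, and let $\cI_G$ be the normalized
Haar integral on its algebra $\cR(G)$ of representative functions.  Long
proved that $\ker\cI_G$ is a Mathieu--Zhao subspace exactly when $G$ is a
torus.  We give a short proof of the nonabelian direction in its strong form:
there are $A,P,Q\in\cR(G)$, with $A$ nonnegative and nonzero, such that
\[
 \cI_G(Q^sP^m)=\frac{4^m(m!)^2}{(2m+1)!}\binom{m-1}{s-1}\cI_G(A^{4m+s})
 \qquad(m\geq1,\ s\geq0).
\]
The functions are polynomials in three matrix coefficients of the adjoint
representation, and the formula follows from two integrations by parts along
one root vector.  The argument takes place on $G$ itself.  It needs no
integration formula in coordinates, no highest-weight theory, and no covering
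or quotient group.  As in Long's proof, the torus direction is quoted from
Duistermaat and van der Kallen.
\end{abstract}

\begin{center}
\small\textit{2020 Mathematics Subject Classification.} 22E30, 43A75, 13N15
\end{center}

\section{Introduction}

Mathieu \cite{Mathieu} conjectured that if all positive powers of a
representative function $f$ on a compact connected Lie group have integral
zero, then so does $hf^m$, for each representative function $h$ and all large
$m$.  He showed that this would imply the Jacobian conjecture.  Zhao
\cite{Zhao} later studied the underlying algebraic condition under the name
of a Mathieu subspace.

The conjecture holds for tori by a theorem of Duistermaat and van der Kallen
\cite{DvK}.  For $SU(2)$, Dings and Koelink \cite{DK} obtained partial
results, and M\"uger and Tuset \cite{MT} reduced the problem to an abelian
one.  In July 2026, after Alp\"oge's announcement of a counterexample to the
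Jacobian conjecture, Long gave explicit counterexamples to the Gaussian
moments conjecture \cite{LongGauss} and to Mathieu's conjecture for $SU(2)$
\cite{LongSU2}.  He then settled the question for all compact connected Lie
groups \cite{Long}.  The purpose of this paper is to simplify that proof,
which is the only one we know of.

Write $\cR(G)$ for the span of the matrix coefficients of the continuous
finite-dimensional complex representations of a compact group $G$, and put
\[
 \cI_G(f)=\int_G f(g)\dd g,
\]
where $\dd g$ is the Haar probability measure.  The two results to be proved
are Theorems 1.1 and 1.2 of \cite{Long}.

\begin{theorem}[Classification]\label{thm:classification}
For a compact connected Lie group $G$, these statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ker\cI_G$ is a Mathieu--Zhao subspace of $\cR(G)$;
\item $G$ is abelian;
\item $G$ is a torus.
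\end{enumerate}
\end{theorem}

The failure in the nonabelian case comes with an exact formula.  Set
\[
 c_m=\frac{4^m(m!)^2}{(2m+1)!}\qquad(m\geq0),
\]
and let $\binom rk$ be zero unless $0\leq k\leq r$.

\begin{theorem}[Nonabelian moment formula]\label{thm:nonabelian}
If $G$ is a nonabelian compact connected Lie group, then $\cR(G)$ contains
functions $A,P,Q$, with $A\geq0$ and $A\not\equiv0$, such that for all
integers $m,s\geq1$,
\begin{equation}\label{eq:main}
 \cI_G(P^m)=0,
 \qquad
 \cI_G(Q^sP^m)=c_m\binom{m-1}{s-1}\cI_G(A^{4m+s}).
\end{equation}
The second integral is positive when $s\leq m$ and zero when $s>m$.
\end{theorem}

Long computes the moments of a homogeneous polynomial on $S^3$ in Hopf
coordinates, and extends the result to $SU(2)$-invariant measures on $\C^2$.
He obtains such a measure from a fundamental representation of a simply
connected simple group, descends through the center, and finally pulls back
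along a simple quotient of $G$.

Our proof has two steps.  First, suppose that functions $u$, $v=\overline u$
and $\tau=\overline\tau$ and a complex left-invariant vector field $D$ satisfy
\[
 Du=0,\qquad D\tau=u,\qquad Dv=-2\tau.
\]
These relations alone yield the required moments of
\begin{equation}\label{eq:p}
 p=(1+u)\bigl(v-(2+u)\tau^2\bigr),
\end{equation}
because integration by parts replaces $p^m$ by $(1+u)^{m-1}v^m$.  Second,
every nonabelian $G$ carries such functions, namely the adjoint matrix
coefficients attached to a root.

The polynomial \eqref{eq:p} is not new.  Up to a rescaling of $\tau$ it is
the three-variable Gaussian example of \cite{LongGauss}, and it is the
restriction to $S^3$ of the polynomial in \cite{Long}.  The shape of our
coefficient identity comes from those papers, and the idea of working with a
single root comes from \cite{Long}.  Our contribution is
Lemma~\ref{lem:deformation} and the resulting coordinate-free proof of the
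identity.  This proof requires neither homogeneity nor a two-dimensional
representation, so it applies to the adjoint representation, and all the
transfer and descent steps disappear.

Theorem~\ref{thm:nonabelian} is proved below from the first facts about Haar
measure and Lie algebras, for which see \cite{BtD}.  The theorem of
Duistermaat and van der Kallen is used only for tori, exactly as in
\cite{Long}, and we claim nothing new in that direction.

\section{Mathieu subspaces and invariant derivations}

\begin{definition}
A linear subspace $M$ of a commutative unital $\C$-algebra $R$ is a
\emph{Mathieu subspace}, or \emph{Mathieu--Zhao subspace}, if the following
holds for all $f,h\in R$: if $f^m\in M$ for every $m\geq1$, then $hf^m\in M$
for all but finitely many $m$.  A compact group $G$ has the \emph{Mathieu
property} if $\ker\cI_G$ is such a subspace of $\cR(G)$.
\end{definition}

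Let $G$ be a compact Lie group with Lie algebra $\fg$.  Tensor products and
conjugates of representations show that $\cR(G)$ is a subalgebra of
$C^\infty(G,\C)$ closed under complex conjugation.  For $Y\in\fg$ put
\[
 (D_Yf)(g)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}f(g\exp tY),
\]
and extend $Y\mapsto D_Y$ complex-linearly to the complexification $\fg_\C$.
Each $D_Y$ is a derivation of $C^\infty(G,\C)$.  Haar measure on a compact
group is right invariant, so differentiation under the integral gives
\begin{equation}\label{eq:parts}
 \cI_G(D_Yf)=0\qquad\bigl(Y\in\fg_\C,\ f\in C^\infty(G,\C)\bigr).
\end{equation}

\section{The coefficient identity}\label{sec:identity}

Throughout this section we assume given $D=D_Y$ with $Y\in\fg_\C$, and
functions $u,v,\tau\in\cR(G)$ such that
\begin{equation}\label{eq:triplet}
 v=\overline u,\qquad \tau=\overline\tau,\qquad
 Du=0,\qquad D\tau=u,\qquad Dv=-2\tau.
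\end{equation}
Define
\[
 A=uv+\tau^2,\qquad w=v-(2+u)\tau^2,\qquad p=(1+u)w.
\]
Then $A\geq0$ and $DA=-2u\tau+2\tau u=0$.  Hence $D$ annihilates every
polynomial in $A$ and $u$.

\begin{lemma}[Monomial moments]\label{lem:monomial}
For integers $j,k,m\geq0$,
\[
 \cI_G(A^ku^jv^m)=
 \begin{cases}
 c_m\,\cI_G(A^{k+m})&\text{if }j=m,\\
 0&\text{if }j\neq m.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Complex conjugation interchanges $j$ and $m$, so we may assume $j\geq m$.  We
use induction on $m$.  For $m=0$, the case $j=0$ is trivial, and the case
$j\geq1$ follows from \eqref{eq:parts} because $A^ku^j=D(A^ku^{j-1}\tau)$.
For $j\geq m\geq1$, the relation $\tau^2=A-uv$ gives
\begin{align*}
 D(A^ku^{j-1}\tau v^m)
 &=A^ku^{j-1}\bigl(uv^m-2m\tau^2v^{m-1}\bigr)\\
 &=(2m+1)A^ku^jv^m-2mA^{k+1}u^{j-1}v^{m-1}.
\end{align*}
By \eqref{eq:parts},
\[
 \cI_G(A^ku^jv^m)=\frac{2m}{2m+1}\,\cI_G(A^{k+1}u^{j-1}v^{m-1}).
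\]
Since $c_m=\frac{2m}{2m+1}c_{m-1}$, this completes the induction.
\end{proof}

\begin{lemma}[Deformation]\label{lem:deformation}
If $B$ is a polynomial in $A$ and $u$, and $m\geq1$, then
\[
 \cI_G\bigl(B(1+u)w^m\bigr)=\cI_G(Bv^m).
\]
\end{lemma}

\begin{proof}
For real $t$ put $w_t=v-(2t+t^2u)\tau^2$, so that $w_0=v$ and $w_1=w$.  We
have
\[
 \partial_tw_t=-2\tau^2(1+tu),
 \qquad
 Dw_t=-2\tau-2\tau u(2t+t^2u)=-2\tau(1+tu)^2.
\]
Thus $(1+tu)\,\partial_tw_t=\tau\,Dw_t$.  As $D\tau=u$ and $DB=0$, it follows
that
\[
 \partial_t\bigl(B(1+tu)w_t^m\bigr)
 =Buw_t^m+mB\tau w_t^{m-1}Dw_t
 =D\bigl(B\tau w_t^m\bigr).
\]
By \eqref{eq:parts}, the polynomial $t\mapsto\cI_G\bigl(B(1+tu)w_t^m\bigr)$
has derivative zero.  Its values at $t=1$ and $t=0$ are the two sides of the
asserted equality.
\end{proof}

We denote the coefficient of $X^m$ in a polynomial $F$ by $[X^m]F(X)$.

\begin{theorem}[Coefficient identity]\label{thm:coefficient}
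For $k\geq0$, $m\geq1$ and $H\in\C[X]$,
\[
 \cI_G\bigl(A^kH(u)p^m\bigr)
 =c_m\,\cI_G(A^{k+m})\,[X^m]\bigl(H(X)(1+X)^{m-1}\bigr).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:deformation} with $B=A^kH(u)(1+u)^{m-1}$ gives
\[
 \cI_G\bigl(A^kH(u)p^m\bigr)=\cI_G\bigl(A^kH(u)(1+u)^{m-1}v^m\bigr).
\]
Expand $H(u)(1+u)^{m-1}$ in powers of $u$.  By Lemma~\ref{lem:monomial}, only
$u^m$ contributes, and it contributes the stated amount.
\end{proof}

\section{Arbitrary nonabelian compact connected groups}

It remains to realize \eqref{eq:triplet}.  Let $G$ be compact, connected and
nonabelian, so that $\fg$ is nonabelian.  Choose an $\Ad(G)$-invariant inner
product $\ip{\cdot}{\cdot}$ on $\fg$ and extend it complex-bilinearly to
$\fg_\C$.  A bar denotes conjugation with respect to $\fg$.  The next lemma is
the standard construction of a root $\mathfrak{su}(2)$; we include its proof
to fix the normalization.

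\begin{lemma}[Root vector]\label{lem:root}
There are $N\in\fg_\C$ and $0\neq Z\in\fg$ with
\[
 [N,Z]=iN,\qquad [N,\overline N]=-2iZ.
\]
\end{lemma}

\begin{proof}
Let $\ft$ be a maximal abelian subalgebra of $\fg$.  It is its own
centralizer and differs from $\fg$, so the commuting skew-symmetric operators
$\ad T$, $T\in\ft$, are not all zero.  Diagonalizing them on $\fg_\C$, we find
$N\neq0$ and a nonzero linear form $\alpha:\ft\to\R$ with
\[
 [T,N]=i\alpha(T)N,\qquad [T,\overline N]=-i\alpha(T)\overline N
 \qquad(T\in\ft).
\]
The element $Z=\frac i2[N,\overline N]$ equals its conjugate and, by the
Jacobi identity, commutes with $\ft$.  Hence $Z\in\ft$.  Invariance of the
inner product gives
\[
 \ip TZ=\tfrac i2\ip{[T,N]}{\overline N}
 =-\tfrac12\alpha(T)\ip N{\overline N}\qquad(T\in\ft),
\]
where $\ip N{\overline N}>0$.  Thus $Z\neq0$, and taking $T=Z$ shows that
$\alpha(Z)<0$.  Multiplying $N$ by $r>0$ multiplies $Z$ by $r^2$, so we can
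arrange that $\alpha(Z)=-1$.  Both relations then hold.
\end{proof}

\begin{proposition}[Adjoint coefficients]\label{prop:adjoint}
The derivation $D=D_{-iN}$ and the functions
\[
 u(g)=\ip{\Ad(g)N}Z,\qquad
 v(g)=\ip{\Ad(g)\overline N}Z,\qquad
 \tau(g)=\ip{\Ad(g)Z}Z
\]
satisfy \eqref{eq:triplet}.  Moreover, $u,v,\tau\in\cR(G)$ and $\tau(1)>0$.
\end{proposition}

\begin{proof}
For $V\in\fg_\C$, the function $f_V(g)=\ip{\Ad(g)V}Z$ is a matrix coefficient
of the adjoint representation on $\fg_\C$, and
$\overline{f_V}=f_{\overline V}$.  Differentiating
$\Ad(g\exp tY)=\Ad(g)e^{t\ad Y}$ gives $D_Yf_V=f_{[Y,V]}$ for $Y\in\fg$, and
hence for $Y\in\fg_\C$.  By Lemma~\ref{lem:root},
\[
 [-iN,N]=0,\qquad [-iN,Z]=N,\qquad [-iN,\overline N]=-2Z,
\]
which yields \eqref{eq:triplet}.  Finally, $\tau(1)=\ip ZZ>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonabelian}]
Take $u,v,\tau$ from Proposition~\ref{prop:adjoint}, and set
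\[
 A=|u|^2+\tau^2,\qquad P=A^3p,\qquad Q=Au.
\]
These functions lie in $\cR(G)$.  Since $A$ is continuous and nonnegative and
$A(1)>0$, all its powers have positive integral.  For $m\geq1$ and $s\geq0$,
Theorem~\ref{thm:coefficient} with $k=3m+s$ and $H(X)=X^s$ gives
\[
 \cI_G(Q^sP^m)
 =c_m\,\cI_G(A^{4m+s})\,[X^m]\bigl(X^s(1+X)^{m-1}\bigr)
 =c_m\binom{m-1}{s-1}\cI_G(A^{4m+s}).
\]
The binomial coefficient is positive for $1\leq s\leq m$, and it is zero for
$s=0$ and for $s>m$.  This proves every assertion.
\end{proof}

\section{The torus direction and the classification}

The characters of a $d$-dimensional torus identify its representative
functions with the Laurent polynomials in $d$ variables.  The Haar integral
becomes the constant term $\CT$.  We quote the following result from
\cite{DvK}.

\begin{theorem}[Duistermaat--van der Kallen]\label{thm:dvk}
If $f\in\C[x_1^{\pm1},\dots,x_d^{\pm1}]$ is nonzero and the convex hull of its
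exponents contains $0$, then $\CT(f^m)\neq0$ for some $m\geq1$.
\end{theorem}

\begin{corollary}\label{cor:torus}
Tori have the Mathieu property.
\end{corollary}

\begin{proof}
Let $f,h$ be Laurent polynomials with $\CT(f^m)=0$ for all $m\geq1$.  We may
assume $f\neq0$.  By Theorem~\ref{thm:dvk} and separation, some linear form
$\ell$ on $\R^d$ is at least $1$ on all exponents of $f$.  Choose $C$ with
$\ell\geq-C$ on all exponents of $h$.  Then $\ell\geq m-C$ on all exponents of
$hf^m$, so $\CT(hf^m)=0$ for $m>C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
A compact connected abelian Lie group is a torus, so (ii) implies (iii).
Corollary~\ref{cor:torus} shows that (iii) implies (i).  If (ii) fails, then
Theorem~\ref{thm:nonabelian} gives $\cI_G(P^m)=0$ and $\cI_G(QP^m)>0$ for
every $m\geq1$, so (i) fails.
\end{proof}

\section{Further remarks}

\begin{remark}[A smaller pair]
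The powers of $A$ in $P$ and $Q$ serve only to reproduce the exponent $4m+s$
of \cite{Long}.  For the classification the pair $(p,u)$ is enough, since
$\cI_G(p^m)=0$ and $\cI_G(up^m)=c_m\cI_G(A^m)>0$.
\end{remark}

\begin{remark}[Origin of the deformation]
Let $D$ be a locally nilpotent derivation of a commutative $\C$-algebra, and
let $h$ be an element of that algebra.  The Taylor substitution
\[
 E(f)=\sum_{k\geq0}\frac{h^kD^kf}{k!}
\]
is an algebra endomorphism.  The case $Dh=-1$ is the classical Dixmier map;
see \cite[Chapter~1]{vdE}.  The product rule gives
\[
 (1+Dh)E(f)-f=D\Bigl(\sum_{k\geq0}\frac{h^{k+1}D^kf}{(k+1)!}\Bigr).
\]
This is a change-of-variables formula, with Jacobian $1+Dh$, for any linear
functional that vanishes on the image of $D$.  In Section~\ref{sec:identity}
we have $h=\tau$, $E(u)=u$ and $E(v)=w$.  Thus $p$ is the transform of $v$
multiplied by the Jacobian, and the change of variables absorbs exactly one of
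the $m$ Jacobian factors in $p^m$.  The substitution $s=(1+X)t$ in the proof
of \cite[Theorem~3.1]{Long} corresponds to $E(\tau)=(1+u)\tau$.

The same recipe explains the example of \cite{LongSU2}.  For
$\left(\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}\right)\in SU(2)$, take
$D=c\,\partial_a+d\,\partial_b$ and $h=a$.  Then $(1+Dh)E(b)=(1+c)(b+ad)$,
which is the function found there.
\end{remark}

\begin{remark}[Scope]
In the proof of Theorem~\ref{thm:nonabelian}, connectedness was used only to
ensure that $\fg$ is nonabelian.  That theorem therefore holds for every
compact Lie group with nonabelian identity component.  Our functions $A,P,Q$
differ in general from Long's, and we do not revisit the evaluations for
classical groups or the applications to abelian reductions in \cite{Long}.
\end{remark}

\section*{AI disclosure}

This paper was written by an AI system, Claude (Anthropic).  The proofs have
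not been refereed or checked by computer.

\begin{thebibliography}{99}

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of Compact Lie Groups},
Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{DK}
T.~Dings and E.~Koelink, On the Mathieu conjecture for $SU(2)$,
\emph{Indag. Math.} 26 (2015), 219--224.

\bibitem{DvK}
J.~J. Duistermaat and W.~van der Kallen, Constant terms in powers of a Laurent
polynomial, \emph{Indag. Math.} 9 (1998), 221--231.

\bibitem{vdE}
A.~van den Essen, \emph{Polynomial Automorphisms and the Jacobian Conjecture},
Progress in Mathematics 190, Birkh\"auser, 2000.

\bibitem{LongGauss}
C.~D. Long, Small counterexamples to the Gaussian moments conjecture,
arXiv:2607.18186 (2026).

\bibitem{LongSU2}
C.~D. Long, Counterexamples to the $xz$-conjecture and the Mathieu conjecture
for $SU(2)$, arXiv:2607.19012 (2026).

\bibitem{Long}
C.~D. Long, The Mathieu property for compact connected Lie groups,
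arXiv:2609.16178 (2026).

\bibitem{Mathieu}
O.~Mathieu, Some conjectures about invariant theory and their applications, in
\emph{Alg\`ebre non commutative, groupes quantiques et invariants} (Reims,
1995), S\'emin. Congr. 2, Soc. Math. France, 1997, 263--279.

\bibitem{MT}
M.~M\"uger and L.~Tuset, The Mathieu conjecture for $SU(2)$ reduced to an
abelian conjecture, \emph{Indag. Math.} 35 (2024), 114--118.

\bibitem{Zhao}
W.~Zhao, Mathieu subspaces of associative algebras, \emph{J. Algebra} 350
(2012), 245--272.

\end{thebibliography}

\end{document}
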